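\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Finite Operator Regularization of Feynman diagrams\\ to all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been suggested that operator regularization, which replaces the poles of a Feynman diagram by arbitrary constants, is equivalent to dimensional regularization at every loop order. As stated this fails at two loops, but it becomes true if the exponent of the propagator is averaged over roots of unity. All poles then cancel, and the renormalized diagram is an ordinary limit in one parameter. Analytic continuation can also be dispensed with: there is a single sequence of smooth complex cutoffs for which every massive Euclidean Feynman integral, in every dimension and at every loop order, converges to a correctly renormalized value without counterterms. No sequence of real cutoffs can do this.
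\end{abstract}

\section{Introduction}

Operator regularization~\cite{McKeonSherry} aims to produce finite Green's functions without putting infinite counterterms in the Lagrangian. It was developed in the Schwinger approach, where it has been taken beyond one loop~\cite{Culumovic}. Shiekh~\cite{Shiekh} applied it directly to Feynman diagrams, compared it with dimensional regularization in one- and two-loop examples, and suggested that it can be so used to all orders.

The difficulty is an old one: the finite part of a product of Laurent series is not the product of their finite parts. The standard remedy is to subtract subdiagrams recursively, as in the BPHZ method~\cite{Hepp},~\cite{Zimmermann}. Speer~\cite{Speer} instead gave each line its own exponent and removed the poles by an operation in all these variables, an approach since developed in~\cite{DangZhang},~\cite{GPZ}. In either case the regulated diagram diverges and something must afterwards be removed from it. At one loop divergences can be suppressed by the regulator itself, through conditions on Pauli--Villars weights~\cite{PauliVillars} or through the `enhanced' smooth cutoffs of Padilla and Smith~\cite{PadillaSmith}, which eliminate power divergences but leave the logarithms.

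Here we show that the regulator alone is enough at all orders. Multiplying every propagator by the same function of its operator can remove all divergences, including logarithmic, nested and overlapping ones, whether or not the theory is renormalizable. Theorem~\ref{thm:roots} does this with an explicit sum of complex powers. Theorem~\ref{thm:cutoff} does it with a true cutoff, so that every integral converges absolutely. To our knowledge both statements are new.

The scheme and the two theorems are described first. One- and two-loop examples follow, including one on which the rule of~\cite{Shiekh} fails for every choice of its constants, and then come the general proofs.

\section{Operator-Regularization}

Let $\Omega=q^2+m^2$, in units where the scale $\mu$ is $1$, and collect the arbitrary constants in a polynomial
$$
\alpha(\lambda)=1+\alpha_1\lambda+\alpha_2\lambda^2+\cdots
$$
The rule of~\cite{Shiekh} changes each $\Omega^{-1}$ to $\Omega^{-1-\ve}$, multiplies the whole diagram by $\alpha(\ve)$, and keeps the coefficient of $\ve^0$. Its effect is $1/\ve^j\to\alpha_j$. The rule proposed here is
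\begin{equation}
\Omega^{-1}\ \longrightarrow\ \frac1N\sum_{j=0}^{N-1}\alpha(\ve\zeta^j)\,\Omega^{-1-\ve\zeta^j},
\qquad \zeta=e^{2\pi i/N}
\label{eqn:rule}
\end{equation}
followed by the loop integrations and the limit $\ve\to0$. The degree $N$ is a prime, fixed once for a calculation, that exceeds the number of lines in each of the diagrams needed.

Throughout, $G$ is a connected diagram in $d$ Euclidean dimensions with $E$ internal lines, and external momentum may enter at any vertex. Line $e$ has momentum $q_e$, mass $m_e>0$ and $\Omega_e=q_e^2+m_e^2$. Spins and derivative couplings supply a polynomial numerator, which by linearity may be taken to be a monomial $\prod_eP_e(q_e)$. For a function $f$ put
\begin{equation}
A_G[f]=\int\prod_{\rm loops}\frac{d^dl}{(2\pi)^d}\ \prod_{e}P_e(q_e)\frac{f(\Omega_e)}{\Omega_e}
\end{equation}
Write $A_G(\lambda_1,\dots,\lambda_E)$ for the same integral with $\alpha(\lambda_e)\Omega_e^{-\lambda_e}$ in place of $f(\Omega_e)$, continued analytically from large ${\rm Re}\,\lambda_e$. Multiplying out equation~\ref{eqn:rule} gives the regulated diagram $\langle A_G\rangle_{N,\ve}$, where
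\begin{equation}
\langle F\rangle_{N,\ve}=\frac1{N^E}\sum_{j_1,\dots,j_E=0}^{N-1}F(\ve\zeta^{j_1},\dots,\ve\zeta^{j_E})
\label{eqn:average}
\end{equation}

\subsection{What equivalence means}

Finite values $a_G$ are called \emph{equivalent} to the BPHZ amplitudes $R_G$ if
\begin{equation}
R_G=\sum_\gamma c_\gamma * a_{G/\gamma}
\label{eqn:equivalence}
\end{equation}
The sum is over all sets $\gamma$, including the empty one, of disjoint, superficially divergent, one-particle-irreducible subdiagrams. The star means that each of these is shrunk to a vertex carrying a finite polynomial in its momenta. The polynomial depends only on the subdiagram, and its degree is at most the degree of divergence.

Equation~\ref{eqn:equivalence} says that two schemes differ by finite local terms in the Lagrangian. Dimensional regularization with minimal subtraction is equivalent to BPHZ in this sense~\cite{SpeerDim},~\cite{BM}, so equivalence to either is equivalence to both.

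\subsection{What the average achieves}

\begin{theorem}\label{thm:roots}
Let $N$ be prime. For every diagram with $E<N$ lines, $\langle A_G\rangle_{N,\ve}$ is defined for small $\ve\ne0$ and has a finite limit $a_G$, with
$$
\langle A_G\rangle_{N,\ve}=a_G+\mathcal O(\ve^N)
$$
The values $a_G$ are equivalent to the BPHZ amplitudes.
\end{theorem}

No subdiagram has to be identified, and no pole is left to be replaced. The constants $\alpha_j$ remain as a freedom in the choice of scheme.

\subsection{Generalization to a cutoff}

Equation~\ref{eqn:rule} still uses analytic continuation, and $N$ grows with the order. Both features can be removed. Let $\W A_G$ be the amplitude of Speer's analytic renormalization, whose definition is recalled in section~\ref{sec:known}.

\begin{theorem}\label{thm:cutoff}
There is a sequence of smooth, compactly supported functions $f_k:[0,\infty)\to\mathbb C$, with $f_k=1$ on $[0,k]$, such that
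\begin{equation}
\lim_{k\to\infty}A_G[f_k]=\W A_G
\end{equation}
for every dimension $d$ and every diagram $G$, locally uniformly in the external momenta and the positive masses. The sequence depends only on $\alpha$, and the limits are equivalent to the BPHZ amplitudes.
\end{theorem}

Complex values are unavoidable. If $f_k$ is real and equals $1$ on $[0,k]$, then the four-dimensional bubble at zero momentum satisfies
$$
\int d^4l\ \frac{f_k(\Omega)^2}{\Omega^2}\ \ge\ \int_{\Omega\le k}\frac{d^4l}{\Omega^2}\ \longrightarrow\ \infty
$$

\section{Equivalence at one-loop}

The examples are in four dimensions. Couplings, symmetry factors and a factor $(4\pi)^{-2}$ per loop are omitted.

\subsection{Example: Bubble diagram in $\phi^4$}

\subsubsection{Operator regularization}

With $\sigma=\lambda_1+\lambda_2$ and $u=m^2+p^2x(1-x)$, equation~\ref{eqn:massive} gives
$$
B(\lambda_1,\lambda_2)=\frac{\alpha(\lambda_1)\alpha(\lambda_2)\Gamma(\sigma)}{\Gamma(1+\lambda_1)\Gamma(1+\lambda_2)}
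\int_0^1dx\ \frac{x^{\lambda_1}(1-x)^{\lambda_2}}{u^{\sigma}}
=\frac{1+b\,\sigma+\mathcal O(\lambda^2)}{\sigma}
$$
where
\begin{equation}
b=\alpha_1-1-\int_0^1dx\ \ln u
\label{eqn:b}
\end{equation}
For any odd prime $N$ the pole averages to zero, since
$$
\sum_{j_1,j_2}\frac1{\zeta^{j_1}+\zeta^{j_2}}=\sum_{j_1}\zeta^{-j_1}\sum_j\frac1{1+\zeta^j}=0
$$
The limit is therefore $b$. This is the one-loop result of~\cite{Shiekh}, and it differs by a constant from that of dimensional regularization.

\subsubsection{Cutoff regularization}

A step function shows how a cutoff can do the same. Take $f=1$ for $\Omega<K$, $f=i$ for $K<\Omega<K^2$, and $f=0$ beyond. At $p=0$ the bubble is
$$
\int_{m^2}^\infty d\Omega\ \frac{\Omega-m^2}{\Omega^2}f(\Omega)^2
=\left(\ln\frac K{m^2}-1\right)-\ln K+\mathcal O(1/K)
$$
which tends to equation~\ref{eqn:b} with $\alpha_1=0$. The outer shell does the work of the counterterm. The content of Theorem~\ref{thm:cutoff} is that one sequence of cutoffs can do this for all diagrams at once.

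\section{Equivalence at two-loop}

At two loops $N=5$ suffices for the irreducible two- and four-point functions of $\phi^4$. Put $\ell=\ln p^2$.

\subsection{Example: Double-bubble diagram in $\phi^4$}

The diagram is $B(\lambda_1,\lambda_2)B(\lambda_3,\lambda_4)$. The average factorizes, so equation~\ref{eqn:rule} gives $b^2$, as it should.

Now apply the rule of~\cite{Shiekh}. With a common exponent, and before $\alpha$ is included, the bubble is $1/(2\ve)+b_0+\ve b_1+\cdots$, where
$$
b_0=\frac12\int_0^1dx\ v,\qquad
b_1=\frac{\pi^2}{12}+\frac14\int_0^1dx\ v^2,\qquad
v=\ln\frac{x(1-x)}{u^2}
$$
Squaring and replacing the poles yields
\begin{equation}
b_0^2+b_1+\alpha_1b_0+\frac{\alpha_2}4
\label{eqn:wrong}
\end{equation}
The BPHZ value is $(b_0(p)-b_0(0))^2$, so equation~\ref{eqn:equivalence} requires the form $b_0^2+c_1b_0+c_2$ with constant $c_1$ and $c_2$. As $p\to\infty$ the function $v+2\ell$ stays bounded in $L^2(0,1)$, and hence
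$$
b_0=-\ell+\mathcal O(1),\qquad b_1=\ell^2+\mathcal O(\ell)
$$
Thus equation~\ref{eqn:wrong} grows as $2\ell^2$, whereas every admissible result grows as $\ell^2$. \emph{No choice of $\alpha_1$ and $\alpha_2$ gives equivalence, even if they are chosen separately for each diagram.}

Other diagrams cannot in general repair this. In a theory with interaction $\kappa_1\phi_1^2\phi_2^2+\kappa_2\phi_2^2\phi_3^2+\kappa_3\phi_3^2\phi_4^2$, the double bubble is the entire $\kappa_1\kappa_2\kappa_3$ term of the $\phi_1\phi_1\phi_4\phi_4$ vertex. The two-loop comparisons in~\cite{Shiekh} do not reveal the problem because they are made with dimensionally regularized diagrams whose subdivergences have not been subtracted.

\subsection{Example: Parachute diagram in $\phi^4$}

For a nested divergence take
$$
\int\frac{d^4q}{(2\pi)^4}\int\frac{d^4l}{(2\pi)^4}\ \frac1{l^2\,(l+q)^2\,q^2\,(q+p)^2}
$$
with the lines numbered in the order written, and $\alpha=1$. The masses are dropped to obtain a closed form, which causes no infrared divergence for $p\ne0$. Equation~\ref{eqn:b} becomes $b=1-\ell$.

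\subsubsection{Operator regularization}

Put $\sigma=\lambda_1+\lambda_2$ and $\Sigma=\sigma+\lambda_3+\lambda_4$. Using equations~\ref{eqn:massless} and~\ref{eqn:expansion} twice gives
$$
\frac{e^{-\Sigma\ell}\left(1+\mathcal O(\lambda^3)\right)}{\sigma(1-\sigma)\,\Sigma(1-\Sigma)}
$$
The parts of degree $-2$ and $-1$ in $\lambda$ average to zero, and those of positive degree vanish with $\ve$. The part of degree zero is
$$
\frac\sigma\Sigma+(1-\ell)+\frac\Sigma\sigma\left(1-\ell+\frac{\ell^2}2\right)
$$
By symmetry $\langle\sigma/\Sigma\rangle=1/2$, while $\langle\Sigma/\sigma\rangle=1+\langle\lambda_3+\lambda_4\rangle\langle1/\sigma\rangle=1$. The result is
\begin{equation}
\frac{\ell^2}2-2\ell+\frac52=\frac{b^2}2+b+1
\label{eqn:parachute}
\end{equation}
A common exponent would give $\Sigma/\sigma=2$, and so would again double the leading logarithm.

\subsubsection{Dimensional regularization}

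In $d=4-2\ve$, normalize the loop measure so that the bubble is exactly $e^{\ve b}/\ve$. By equation~\ref{eqn:massless} the diagram together with its counterterm diagram is
$$
\frac{1+\ve+3\ve^2+\cdots}{2\ve^2}\,e^{2\ve b}-\frac{e^{\ve b}}{\ve^2}
=-\frac1{2\ve^2}+\frac1{2\ve}+\frac{b^2}2+b+\frac32+\mathcal O(\ve)
$$
The finite part differs from equation~\ref{eqn:parachute} only by the constant $1/2$, although no counterterm diagram was used there.

\section{Equivalence at all loop orders}

\subsection{Results from analytic renormalization}\label{sec:known}

Three known results are needed. For a set $S$ of lines write $\lambda_S=\sum_{e\in S}\lambda_e$.

\paragraph{Poles~\cite{Speer}.}
$A_G(\lambda)$ is meromorphic on $\mathbb C^E$, with poles only where $2\lambda_S$ is an integer for some nonempty $S$. For $|\lambda_e|<1/(2E)$ it is a sum, over the orderings of the lines, of terms
\begin{equation}
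\frac{h(\lambda)}{(\lambda_1+\dots+\lambda_E)(\lambda_2+\dots+\lambda_E)\cdots\lambda_E}
\label{eqn:sector}
\end{equation}
with $h$ holomorphic. The same holds for its momentum derivatives, and all bounds are locally uniform in the momenta and masses. A derivation is given in the appendix.

\paragraph{Subtractions~\cite{Hepp},~\cite{Speer},~\cite{Zavialov}.}
Let $C_\gamma(\lambda)$ be the counterterms of Bogoliubov's recursion with subtraction at zero momentum. Their coefficients are sums of products of Taylor coefficients of diagrams, with each line of $\gamma$ occurring in exactly one factor. The convergence theorem, with exponents on the lines, states that
\begin{equation}
R_G(\lambda)=\sum_\gamma C_\gamma(\lambda)*A_{G/\gamma}(\lambda)
\label{eqn:BPHZ}
\end{equation}
is holomorphic near $\lambda=0$, where it equals $R_G$.

\paragraph{Speer's evaluator~\cite{Speer}.}
Let $F$ be a function holomorphic near $0$, divided by a product of forms $\lambda_S$. Choose small radii with $r_j>r_1+\dots+r_{j-1}$. Then $\W F$ is the mean of $F$ over the torus $|\lambda_{\pi(j)}|=r_j$, averaged over all permutations $\pi$. No $\lambda_S$ vanishes on these tori, and by Cauchy's theorem the choice of radii does not matter.

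The functional $\W$ is symmetric in the variables, gives $F(0)$ for holomorphic $F$, and annihilates homogeneous functions of nonzero degree. It is multiplicative on functions of disjoint sets of variables, because a random ordering induces independent orderings on disjoint sets. Applying it to equation~\ref{eqn:BPHZ} gives Speer's theorem that the values $\W A_G$ are equivalent to the BPHZ amplitudes.

\subsection{Proof of Theorem~\ref{thm:roots}}

A nonempty sum of fewer than $N$ of the roots $\zeta^j$, with repetitions allowed, cannot vanish. Indeed, for prime $N$ the minimal polynomial of $\zeta$ is $1+x+\dots+x^{N-1}$. A relation $\sum_{j=0}^{N-1}n_j\zeta^j=0$ with integer $n_j$ therefore forces all $n_j$ to be equal, and their sum to be a multiple of $N$.

Let $F$ be a sum of terms in $E<N$ variables, each a holomorphic function divided by at most $E$ forms $\lambda_S$. Then every term of equation~\ref{eqn:average} is defined for small $\ve\ne0$ and has a pole of order at most $E$ at $\ve=0$. The substitution $\ve\to\zeta\ve$ permutes these terms, so the Laurent series of $\langle F\rangle_{N,\ve}$ contains only powers of $\ve^N$. Since $E<N$, it contains no negative power.

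This applies to $A_G$, which proves the first statement. It also applies to each $A_{G/\gamma}$ and to the coefficients of each $C_\gamma$. In every term of equation~\ref{eqn:BPHZ} the factors depend on disjoint sets of exponents, so the average factorizes:
$$
\langle R_G\rangle_{N,\ve}=\sum_\gamma\langle C_\gamma\rangle_{N,\ve}*\langle A_{G/\gamma}\rangle_{N,\ve}
$$
It factorizes in the same way over the components of $\gamma$. As $\ve\to0$ every factor converges and the left side tends to $R_G$. This is equation~\ref{eqn:equivalence} with $c_\gamma=\lim\langle C_\gamma\rangle_{N,\ve}$. These polynomials have the required degree, and depend neither on $G$ nor on the numbering of the lines. \qed

\subsection{A profile that reproduces the evaluator}

The roots of unity surround the origin, and poles obstruct moving them to the region where the integrals converge. We therefore look for a weighted set of exponents that cancels the poles but lies in a half-plane.

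For a word $w=(w_1,\dots,w_E)$ of nonnegative integers and a complex function $\eta$, put $\eta_j=(-d/ds)^j\eta$ and
\begin{align*}
I_w(\eta)&=\int_{0<s_1<\dots<s_E}ds_1\cdots ds_E\ \eta_{w_1}(s_1)\cdots\eta_{w_E}(s_E)\\
F_w(a)&=\frac{a_1^{w_1}\cdots a_E^{w_E}}{(a_1+\dots+a_E)(a_2+\dots+a_E)\cdots a_E}
\end{align*}
Suppose that $\eta(s)=\int d\nu(a)\,e^{-as}$, where the complex measure $\nu$ has finite absolute moments and is supported in ${\rm Re}\,a\ge{\rm const}>0$. Integrating over $s_E,\dots,s_1$ in turn gives
\begin{equation}
I_w(\eta)=\int d\nu(a_1)\cdots d\nu(a_E)\ F_w(a)
\label{eqn:Laplace}
\end{equation}

\begin{lemma}
For each $n\ge1$ there is a smooth, compactly supported $\eta:\mathbb R\to\mathbb C$ with $I_w(\eta)=\W F_w$ for all words of length at most $n$ and entries at most $n$.
\end{lemma}

The proof combines Chen's identity for iterated integrals~\cite{Chen} with a standard argument on algebraic groups~\cite{Humphreys}. A related idea, that high-frequency perturbations realize a subgroup of the renormalization group, appears for stochastic equations in~\cite{HairerSchonbauer}.

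\begin{proof}
Take noncommuting symbols $X_0,\dots,X_n$ and set all products of more than $n$ of them to zero. The elements $g=1+\sum_wg_wX_{w_1}\cdots X_{w_E}$ form a finite-dimensional complex affine space. It is a group, in which products and inverses are polynomial. Let $I(\eta)$ be the element with coefficients $I_w(\eta)$, and $I_*$ the element with coefficients $\W F_w$. We must solve $I(\eta)=I_*$.

The series $I$ can be formed on any interval. Chen's identity, obtained by splitting the region of integration, says that the series for two adjacent intervals multiply to give the series for their union. Below, `closed' and `open' refer to the Zariski topology.

\emph{Step 1: the set $H=\{I(\xi):\xi\in C_c^\infty(0,\infty)\}$ is a closed subgroup.}
It contains $1$. It also contains the product of any two of its elements, since one function can be translated to the right of the other and added to it.

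On a finite-dimensional complex space $V$ of such functions $I$ is a polynomial map, so the closure $Z$ of $I(V)$ is irreducible. Choose $V$ to maximize the dimension of $Z$. Enlarging $V$ then leaves $Z$ unchanged, so $Z$ is the closure of $H$, and in particular $ZZ\subset Z$. For $z\in Z$ the set $zZ\subset Z$ is closed and has the same dimension as $Z$, so it equals $Z$. Hence $Z$ is a group.

By Chevalley's theorem the image of a complex polynomial map contains a dense open subset of its closure. Let $O\subset I(V)$ be such a subset of $Z$. For any $z\in Z$ the dense open sets $O$ and $zO^{-1}$ meet, so $z\in OO\subset H$. Thus $H=Z$.

\emph{Step 2: the attainable series form a closed set.}
Let $\mathcal C$ consist of the smooth, compactly supported functions on $[0,\infty)$ that agree near $0$ with a polynomial of degree less than $n$. The polynomial can be read off from $I(\eta)$, because $I_{(j+1)}(\eta)=\eta_j(0)$. Fix a smooth, compactly supported $\theta$ equal to $1$ near $0$, and for any group element $g$ put
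$$
\eta^g(s)=\theta(s)\sum_{j=0}^{n-1}g_{(j+1)}\frac{(-s)^j}{j!}
$$
We claim that
\begin{equation}
I(\mathcal C)=\{g:\ I(\eta^g)^{-1}g\in H\}
\label{eqn:closed}
\end{equation}
If $g=I(\eta^g)I(\xi)$ with $\xi\in C_c^\infty(0,\infty)$, placing $\xi$ to the right of $\eta^g$ gives a function in $\mathcal C$ with series $g$.

Conversely let $g=I(\eta)$ with $\eta\in\mathcal C$. Then $\eta$ and $\eta^g$ agree near $0$, so one compactly supported piece extends both smoothly to $s<0$. Let $g_-$ be the series of that piece. Translating the extended functions to the right shows that $g_-g$ and $g_-I(\eta^g)$ lie in $H$. By Step 1 so does $I(\eta^g)^{-1}g$.

This proves equation~\ref{eqn:closed}. Its right side is the preimage of $H$ under a polynomial map, and so is closed.

\emph{Step 3: $I_*$ belongs to this set.}
Let $Q$ be a polynomial in the $g_w$ that vanishes on $I(\mathcal C)$. By Step 2 it is enough to show that $Q(I_*)=0$.

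Each $I_w$ is continuous in the norm $\sum_{j\le n}\int_0^\infty ds\,|\eta_j|$. A finite sum $\eta=\sum_jc_je^{-a_js}$ with $a_j>0$ is a limit of elements of $\mathcal C$ in this norm. To see this, cut it off smoothly at large $s$ and subtract $\theta(s/\delta)$ times its Taylor remainder after degree $n-1$. That remainder is $\mathcal O(s^n)$, so the subtracted term has norm $\mathcal O(\delta)$. Hence $Q(I(\eta))=0$ for all such sums.

In each monomial of $Q$ replace every factor $g_w$ by $F_w$, using fresh variables for each factor. Let $\Phi_E(a_1,\dots,a_E)$ be the sum of the resulting terms that have $E$ variables in all. By equation~\ref{eqn:Laplace}
$$
0=Q(I(\eta))=\sum_E\ \sum_{j_1,\dots,j_E}c_{j_1}\cdots c_{j_E}\,\Phi_E(a_{j_1},\dots,a_{j_E})
$$
The coefficient of $c_1\cdots c_E$ shows that the symmetrization of $\Phi_E$ vanishes for positive arguments. Being rational, it vanishes identically. Since $\W$ is symmetric, $\W\Phi_E=0$, and since $\W$ is multiplicative,
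$$
Q(I_*)=\sum_E\W\Phi_E=0
$$
So $I_*=I(\eta)$ for some $\eta\in\mathcal C$. Any smooth, compactly supported extension of $\eta$ to $\mathbb R$ will do.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cutoff}}

Fix $k$, and consider the finite family of diagrams whose dimension, number of lines and numerator degree are all at most $k$. It contains the connected subdiagrams of its members, and the diagram consisting of a single propagator.

It is enough to find a smooth, compactly supported $f_k$, equal to $1$ on $[0,k]$, such that $|A_G[f_k]-\W A_G|<1/k$ on this family for external momenta of size at most $k$ and masses in $[1/k,k]$. Any given diagram and compact set of parameters is then covered for all large $k$. All estimates below are locally uniform in the momenta and masses.

\subsubsection{Exponents in the upper half-plane}

Take $\eta$ from the lemma with $n=k$. Fourier inversion applied to $e^s\eta(s)$ gives
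$$
\eta(s)=\int d\nu(a)\,e^{-as},\qquad a=1+i\tau,\qquad d\nu=\rho(\tau)\,d\tau
$$
with $\tau$ real and $\rho$ decreasing faster than any power. For small $\ve>0$ define
$$
\{F\}_\ve=\int_{|\tau_e|\le\ve^{-1/2}}d\nu(a_1)\cdots d\nu(a_E)\ F(i\ve a_1,\dots,i\ve a_E)
$$
The exponents $\lambda_e=i\ve a_e$ lie on the segment ${\rm Im}\,\lambda=\ve$, $|{\rm Re}\,\lambda|\le\sqrt\ve$. We claim that
\begin{equation}
\{A_G\}_\ve=\W A_G+\mathcal O(\ve)
\label{eqn:halfplane}
\end{equation}

Both functionals are symmetric, so it suffices to treat the term in equation~\ref{eqn:sector}. Split $h$ into its Taylor polynomial of degree $E$ and a remainder. The remainder is at most a constant times $\ve^{E+1}\max_e|a_e|^{E+1}$, and each of the $E$ denominators has modulus at least $\ve$. It therefore contributes $\mathcal O(\ve)$ to the left side. It contributes nothing to $\W A_G$, since it gives a convergent sum of homogeneous terms of positive degree.

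Each monomial of the Taylor polynomial gives a multiple of some $F_w$, homogeneous of a degree $r$ with $-E\le r\le0$. On ${\rm Re}\,a_e=1$ the function $F_w$ grows at most polynomially, so the restriction on the $\tau_e$ costs less than any power of $\ve$. Equation~\ref{eqn:Laplace} and the lemma give
$$
\{F_w\}_\ve=(i\ve)^r\left(\W F_w+\mathcal O(\ve^{E+1})\right)
$$
Since $\W F_w=0$ unless $r=0$, equation~\ref{eqn:halfplane} follows.

\subsubsection{Convergent integrals}

Choose $\Lambda>0$ so large that all diagrams of the family converge absolutely for ${\rm Re}\,\lambda_e\ge\Lambda-1$, even with each $P_e$ replaced by $\Omega_e^{k/2}$. For fixed $\ve<1$ put $\lambda_0=\Lambda+iY$, where $2\ve Y>(\Lambda+1)^2+\ve^2$. On the segment of exponents
$$
|\lambda-\lambda_0|^2\le(\Lambda+1)^2+(Y-\ve)^2<Y^2
$$
so the segment lies in the open disc $D$ with centre $\lambda_0$ and radius $Y$. This disc is in the upper half-plane. Hence no $\lambda_S$ is real on $D^E$, and $A_G$ is holomorphic there.

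Let $T_J$ truncate a Taylor series about $\lambda_0$ at degree $J$, and define
$$
\varphi(\Omega)=\left\{T_J\left(\alpha(\lambda)\Omega^{-\lambda}\right)\right\}_\ve
$$
This is $\Omega^{-\lambda_0}$ times a polynomial in $\ln\Omega$, so $A_G[\varphi]$ converges absolutely. At $\lambda_0$ one may differentiate under the loop integrals, which gives
$$
A_G[\varphi]=\left\{T_J^{\otimes E}A_G\right\}_\ve\ \longrightarrow\ \{A_G\}_\ve\qquad(J\to\infty)
$$
because the Taylor series converges uniformly on compact subsets of $D^E$.

Taking $\ve\to0$, with $J$ large enough at each stage, we obtain from equation~\ref{eqn:halfplane} a sequence $\varphi_j$ such that
\begin{equation}
A_G[\varphi_j]\to\W A_G
\label{eqn:sequence}
\end{equation}
locally uniformly, for every diagram of the family. For the single propagator this says that $\varphi_j\to1$ locally uniformly on $(0,\infty)$.

\subsubsection{The cutoff}

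Let $\chi$ be smooth, equal to $1$ on $[0,k]$ and zero beyond $2k$. The function
$$
\tilde\varphi_j=\varphi_j+\chi\,(1-\varphi_j)
$$
is exactly $1$ for $\Omega\le k$. Multiplying out, $A_G[\tilde\varphi_j]-A_G[\varphi_j]$ is a sum of terms in which a nonempty set $S$ of lines carries $\chi(1-\varphi_j)$ and the other lines carry $\varphi_j$.

The momenta of the lines in $S$ are bounded. Integrate first over the loops that remain when $S$ is deleted. This gives a product of amplitudes $A_{G'}[\varphi_j]$ of connected subdiagrams at bounded external momenta, and by equation~\ref{eqn:sequence} these are bounded uniformly in $j$. The remaining integral is over a bounded region, on which $\chi(1-\varphi_j)\to0$ uniformly. Hence $A_G[\tilde\varphi_j]\to\W A_G$ as well.

Fix $j$ so that the error is below $1/(2k)$ on the required set of momenta and masses, and put
$$
f_k(\Omega)=\tilde\varphi_j(\Omega)\,\chi(\Omega/M),\qquad M\ge1
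$$
By the choice of $\Lambda$, the integrand has one integrable bound on that set of parameters. The last factor changes it only at loop momenta that grow with $M$. For large $M$ the total error is therefore below $1/k$. Equivalence of the limits to the BPHZ amplitudes is Speer's theorem from section~\ref{sec:known}. \qed

\subsection{Symmetries}

Any linear relation among diagrams that holds for every sufficiently decreasing $f$ is inherited by both schemes. For Theorem~\ref{thm:cutoff} one takes the limit in $k$. For Theorem~\ref{thm:roots} one starts with the exponents $s+\ve\zeta^j$ at large $s$, continues to $s=0$, and lets $\ve\to0$.

The supersymmetry Ward identities of the massive Wess--Zumino model, with auxiliary fields kept, are of this kind. All its propagators share one $\Omega$, and $f(\Omega)$ commutes with the linear supersymmetry transformations, as in the regularization of Iliopoulos and Zumino~\cite{IZ}. Gauge transformations do not commute with $f(\Omega)$, so gauge invariance is not automatic.

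\section{Conclusion}

Replacing the poles of a whole diagram by constants gives the wrong leading logarithm at two loops. With the exponents averaged over roots of unity, operator regularization of Feynman diagrams is finite and equivalent to dimensional regularization at any order. More generally, every massive Euclidean perturbation series has a renormalized form that is, term by term, a limit of cutoff series with the couplings held fixed. The same cutoffs serve for all theories.

The proofs assume positive masses, and infrared divergences have not been treated. Theorem~\ref{thm:cutoff} is an existence result, with no bound on the size or support of $f_k$, so equation~\ref{eqn:rule} is the form to use in calculations. Neither theorem makes a non-renormalizable theory predictive, since the usual freedom to add finite local terms remains.

\appendix
\section{Appendix}

\subsection{Schwinger parameters}

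This is the sector argument of Hepp~\cite{Hepp} and Speer~\cite{Speer}. Using
$$
\Omega^{-1-\lambda}=\frac1{\Gamma(1+\lambda)}\int_0^\infty dt\ t^\lambda e^{-t\Omega}
$$
and doing the Gaussian loop integrals,
$$
A_G(\lambda)=\int\prod_e\frac{\alpha(\lambda_e)\,t_e^{\lambda_e}\,dt_e}{\Gamma(1+\lambda_e)}\ 
\frac{\mathcal P(t,p)}{\mathcal U^{d/2+j}}\exp\left(-\frac{\mathcal V}{\mathcal U}-\sum_em_e^2t_e\right)
$$
where $\mathcal P$ is a polynomial and $j$ an integer. Here $\mathcal U$ is the sum of $\prod_{e\notin T}t_e$ over spanning trees $T$, and $\mathcal V$ is the corresponding sum over spanning two-forests, weighted by the square of the momentum passing between the two parts.

In the sector $t_1\ge\dots\ge t_E$ put $t_i=x_1\cdots x_i$, with $x_1\ge0$ and the other $x_i$ in $[0,1]$, and let $S_i=\{i,\dots,E\}$. The monomial of a tree $T$ contains $x_i$ to the power $|S_i\setminus T|$. The tree built by taking the lines in the order $E,E-1,\dots,1$, and skipping any that closes a loop, minimizes all these powers at once. So $\mathcal U$ is a monomial times a polynomial in $x_2,\dots,x_E$ that is at least $1$. Each monomial of $\mathcal V$ is some $t_e$ times a monomial of $\mathcal U$, so $\mathcal V/\mathcal U$ is smooth and nonnegative. Apart from entire factors the sector contributes
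$$
\int\prod_idx_i\ x_i^{\lambda_{S_i}+k_i-1}\ \psi(x)
$$
where each $2k_i$ is an integer, and $\psi$ is smooth and decays exponentially in $x_1$ together with all its derivatives.

Repeated integration by parts in each $x_i$ continues this to $\mathbb C^E$, with at most simple poles in the independent variables $\lambda_{S_i}$, at $-k_i,-k_i-1,\dots$. For $|\lambda_e|<1/(2E)$ only the poles at $\lambda_{S_i}=0$ can occur, which gives equation~\ref{eqn:sector}. The momenta and masses enter only through $\psi$, and do so smoothly. This gives the uniformity and the statement about momentum derivatives.

\subsection{Integrals}

With $u=m^2+p^2x(1-x)$,
\begin{multline}
\int\frac{d^4l}{(2\pi)^4}\ \frac1{(l^2+m^2)^{1+y}\left((l+p)^2+m^2\right)^{1+z}}\\
=\frac{\Gamma(y+z)}{(4\pi)^2\,\Gamma(1+y)\Gamma(1+z)}\int_0^1dx\ \frac{x^y(1-x)^z}{u^{y+z}}
\label{eqn:massive}
\end{multline}
For massless lines in $d=2\omega$,
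\begin{equation}
\begin{split}
\int\frac{d^{2\omega}l}{(2\pi)^{2\omega}}\ \frac1{(l^2)^y\left((l+p)^2\right)^z}
&=\frac{(p^2)^{\omega-y-z}}{(4\pi)^\omega}\,\mathcal G(y,z)\\
\mathcal G(y,z)&=\frac{\Gamma(\omega-y)\Gamma(\omega-z)\Gamma(y+z-\omega)}{\Gamma(y)\Gamma(z)\Gamma(2\omega-y-z)}
\end{split}
\label{eqn:massless}
\end{equation}
At $\omega=2$, since $\ln[\Gamma(1-y)/\Gamma(1+y)]$ is odd in $y$ and the linear terms cancel,
\begin{equation}
\mathcal G(1+y,1+z)=\frac{1+\mathcal O\left((|y|+|z|)^3\right)}{(y+z)(1-y-z)}
\label{eqn:expansion}
\end{equation}

\end{document}
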